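# Arbitrary Finite-Dimensional Dynamics in a Hyperbolic Free Boundary Problem Modeling Multi-Species Tumor Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behavior of a radially symmetric tumor made of quiescent cells and $n$ types of proliferating cells. Each type obeys the monotonicity conditions of Cui and Friedman. For $n=1$ these conditions give a unique stationary solution, which Cui proved to be asymptotically stable. We prove that uniqueness can fail for $n=2$, that stable periodic solutions occur for $n=3$, and that horseshoes occur for $n=4$. Our main theorem states that, with $n$ large, every smooth flow on a closed manifold is realized, up to an arbitrarily small $C^k$ error, on an asymptotically stable invariant manifold. The proof reduces the free boundary problem to a system of ordinary differential equations for a sequence of nested shells.

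**Keywords and phrases:** free boundary problem; hyperbolic equations; tumor growth; invariant manifold; chaos.

**AMS subject classification:** 35R35, 35B42, 37L25, 92C50.

## 1. Introduction

Free boundary models of avascular tumors couple a diffusion equation for the nutrient with conservation laws for the cells. The basic question about them is whether a tumor with a constant nutrient supply settles into a dormant state.

For one species of cells, a quasi-stationary nutrient and monotone rates, radial solutions converge to the unique stationary solution whenever it exists [FR, C1]. Pettet et al. [PPTM] introduced a model with proliferating and quiescent cells. When both species move with the same velocity, Cui and Friedman proved global well-posedness [CF1] and the existence of a unique stationary solution [CF2]. Chen, Cui and Friedman [CCF] proved its linear stability. Cui [C2] proved its nonlinear local stability and conjectured, by analogy with the one-species case, that it is globally stable. He later treated fast parabolic nutrient diffusion [C3].

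These results suggest that monotone kinetics force dormancy, whatever the number of species. We show that this is false, and that no general description of the long-time behavior is possible.

We consider proliferating cells of $n$ types, with densities $P_0,\dots,P_{n-1}$, and quiescent cells with density $Q$. They fill the ball $\Omega(t)=\{r<R(t)\}\subset\mathbb R^3$ and move with a radial velocity $\vec u$. The nutrient concentration is $c$. The equations are

$$\nabla^2c=F(c)\ \text{ in }\Omega(t),\qquad c=1\ \text{ on }\partial\Omega(t),\tag{1.1}$$

$$\partial_tP_i+\nabla\cdot(\vec uP_i)=[K_B^i(c)-K_Q^i(c)]P_i+K_P^i(c)Q,\tag{1.2}$$

$$\partial_tQ+\nabla\cdot(\vec uQ)=\sum_iK_Q^i(c)P_i-\Big[K_D(c)+\sum_iK_P^i(c)\Big]Q,\tag{1.3}$$

$$\sum_iP_i+Q=1,\qquad \dot R=\vec u\cdot\vec\nu\ \text{ on }\partial\Omega(t).\tag{1.4}$$

Here $K_B^i$ is a birth rate and $K_D$ is the death rate. The rates $K_Q^i$ and $K_P^i$ describe entry into and exit from quiescence. For $n=1$ this is the problem of [C2]. Local solvability of general systems of this kind is due to Chen and Friedman [ChF].

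We fix arbitrary analytic functions $F,K_D$ on $[0,1]$ with

$$F(0)=0,\quad F'>0,\qquad K_D(1)=0,\quad K_D'<0.\tag{1.5}$$

The remaining rates are called *admissible* if they are analytic on $[0,1]$ and, for every $i$,

$$K_B^i(0)=K_P^i(0)=K_Q^i(1)=0,\quad (K_B^i+K_D)'>0,\quad (K_P^i)'>0,\quad (K_Q^i)'<0.\tag{1.6}$$

Thus each type satisfies exactly the hypotheses of [CF2, C2]. We give the set of admissible rates the $C^\infty$ topology. Polynomials are dense in it.

A *state* is a pair $(p,R)$, where $p(s)=(P_0,\dots,P_{n-1},Q)(sR)$ is a continuous map from $[0,1]$ to the unit simplex. The states, with the supremum distance, form a space $\mathcal X$, on which (1.1)–(1.4) defines a semiflow $\mathbb S(t)$. We write $\phi_W^t$ for the flow of a vector field $W$.

**Theorem 1.1.** *Let $W$ be a smooth vector field and $\psi$ a smooth function on a closed manifold $\mathcal M$. Let $k\ge1$ and $\eta>0$. There are an integer $n$ and a nonempty open set of admissible rates for each of which the following holds.*

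*There are a field $\tilde W$ and a function $\tilde\psi$, within $\eta$ of $W$ and $\psi$ in $C^k$, constants $\tau,V_0,V_1>0$, and a continuous injection $\Phi:\mathcal M\to\mathcal X$ such that:*

1. *$\mathbb S(t)\circ\Phi=\Phi\circ\phi_{\tilde W}^{t/\tau}$ for $t\geq0$.*
2. *The radius of $\Phi(\omega)$ is given by $R^3/3=V_0+V_1\tilde\psi(\omega)$.*
3. *$\Phi(\mathcal M)$ is asymptotically stable in $\mathcal X$, and every solution starting near it is asymptotic to a solution on it.*

In particular, the model can have any finite number of stable dormant states or stable cycles. It can also have attractors of arbitrarily large dimension that carry Anosov flows. The simplest of these phenomena need only a few types.

**Theorem 1.2.** *Each of the following occurs for a nonempty open set of admissible rates.*

1. *For $n=2$, there are two stationary solutions, one asymptotically stable and one unstable.*
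2. *For $n=3$, there is an orbitally asymptotically stable periodic solution with nonconstant radius.*
3. *For $n=4$, there is a compact invariant set on which the dynamics is orbit equivalent to a suspension of the full shift on two symbols.*

Oscillations are known in one-species models with an imposed time delay [B], and in non-radial modes with a time-dependent nutrient equation [FH]. Here they come from the transport of different cell types alone. Our rates have widely separated sizes, and the oscillations of the radius are small. We do not claim that the numbers $3$ and $4$ are minimal, and we do not address global stability for $n=1$.

The mechanism is as follows. Type $0$ divides in a thin surface layer and feeds an inward stream of quiescent cells. Every other type is seeded there in tiny amounts. It multiplies while it is carried inward, and becomes quiescent in a prescribed shell. Its output is an exponential of the nutrient levels it met on the way. Added volume pushes the outer shells toward the nutrient, but it also enlarges the tumor and starves the inner shells. Balancing these effects gives each shell one slow variable.

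The strategy of realizing vector fields on invariant manifolds is due to Poláčik [P] and Vakulenko [V] for parabolic equations. Smale's theorem on competing species [S] is a finite-dimensional predecessor. We also use the theory of small delays of Ryabov and Driver (see [Ch]).

In Section 2 we pass to Lagrangian variables and state a reduction theorem. Section 3 collects basic facts, and Section 4 specifies the rates. Sections 5–7 prove the reduction theorem. In Section 8 we deduce Theorems 1.1 and 1.2.

## 2. Reduction of the problem

Put $v=r^3/3$ and $V=R^3/3$, and write the solution of (1.1) as $c=\Gamma(v,V)$. It is smooth in $(r,V)$ and even in $r$. Let $A(c)$ be the matrix of the right-hand sides of (1.2)–(1.3). Its off-diagonal entries are nonnegative. Set $K_M^i=K_B^i+K_D\ge0$.

From now on $\rho=(P_0,\dots,P_{n-1},Q)$ denotes densities with respect to a label carried by the cells, and $M$ is the sum of its components. If the label is the initial volume fraction $\zeta\in[0,1]$, the problem reads

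$$\partial_t\rho=A(\Gamma(v,V))\rho,\qquad v=\int_0^\zeta M,\qquad V=\int_0^1M.\tag{2.1}$$

Solutions are understood in this sense. Since $r=\zeta^{1/3}(3v/\zeta)^{1/3}$, equation (2.1) is locally Lipschitz in $C([0,1];\mathbb R^{n+1})$ on the set $\{M>0\}$. It preserves nonnegativity, and

$$\partial_tM=-K_DM+\sum_iK_M^iP_i$$

keeps $M$ between two exponentials. Hence $\mathbb S(t)$ is a global continuous semiflow.

It is more convenient to use an *age* $a\in\mathbb R$, which increases at unit speed along cell paths. The surface is $a=-\infty$ and the center is $a=+\infty$. With $\mathcal D=\partial_t+\partial_a$, the problem becomes

$$\mathcal D\rho=A(c)\rho,\quad v=\int_a^\infty M,\quad V=v(t,-\infty),\quad c=\Gamma(v,V).\tag{2.2}$$

The corresponding state has composition $\rho/M$ at the radius $(3v)^{1/3}$.

We shall reduce (2.2) to vector fields on $\mathbb R^d$ of the form

$$f_j(X)=X_{j+1}-\alpha_jX_1+g_j(X_1,\dots,X_j),\qquad 1\le j\le d,\tag{2.3}$$

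where $X_{d+1}=0$ and

$$g_j=\beta_{j0}+\beta_{j1}X_j+\beta_{j2}X_j^2+\sum_{i\in I_j}b_i\,e^{\gamma_{i1}X_1+\dots+\gamma_{ij}X_j}.$$

The numbers $\alpha_j,\beta_{j2},b_i,\gamma_{il}$ are positive, and $\beta_{j0},\beta_{j1}$ are real. The sets $I_j$, which may be empty, partition $\{d+1,\dots,n-1\}$. We denote this class of fields by $\mathfrak F$.

**Theorem 2.1.** *Let $f\in\mathfrak F$, $\mathbb B=\{|X|\le\varrho\}$, $k\ge d$ and $\eta>0$. For a nonempty open set of admissible rates with $n$ types there are $\delta,V_0,V_1>0$, a complete $C^k$ field $\tilde f$ and a function $\tilde\psi$ on $\mathbb R^d$ with*

$$\|\tilde f-f\|_{C^k(\mathbb B)}+\|\tilde\psi-X_1\|_{C^k(\mathbb B)}<\eta$$

*and the following properties. Let $\mathbb K$ be the union of the full orbits of $\tilde f$ contained in $\mathbb B$.*

1. *There is a continuous injection $\Phi:\mathbb K\to\mathcal X$ with $\mathbb S(t)\circ\Phi=\Phi\circ\phi_{\tilde f}^{\delta t}$. The state $\Phi(\omega)$ has $V=V_0+V_1\tilde\psi(\omega)$.*
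2. *If a compact invariant set $K\subset\operatorname{int}\mathbb B$ is asymptotically stable for $\tilde f$, then $\Phi(K)$ is asymptotically stable in $\mathcal X$. If in addition every orbit near $K$ is asymptotic to an orbit in $K$, the same holds for $\Phi(K)$.*

## 3. Some basic facts

### The quiescent core

We work near $V=1$. Put $c_\infty=\Gamma(0,1)\in(0,1)$, and choose the unit of time so that $K_D(c_\infty)=1$. Define

$$G(v,V)=\int_0^vK_D(\Gamma(v',V))\,dv',\qquad v_*'(a)=-G(v_*,1),\quad v_*(0)=1.$$

For $a\ge0$ let $w=-v_*'$ and $c_*=\Gamma(v_*,1)$. When $\Gamma_v,\Gamma_V,G_V$ appear as functions of $a$, they are evaluated at $(v_*(a),1)$. Put

$$\sigma(a)=-\frac{\Gamma_V}{\Gamma_v},\qquad B(V)=w(0)\frac{\Gamma_v(1,1)}{\Gamma_v(V,V)},\qquad\kappa=G_V(1,1)-B'(1).$$

**Lemma 3.1.** *We have $w'=-K_D(c_*)w$ and $\kappa>0$. For some $w_\infty>0$,*

$$w=w_\infty e^{-a}\big(1+O(e^{-2a/3})\big),\quad G_V=O(e^{-a}),\quad\Gamma_v\asymp e^{a/3},\quad\sigma\asymp e^{-a/3},$$

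*and $\sigma'/\sigma$ is bounded.*

*Proof.* The function $c_r/r=\int_0^1F(c(sr))s^2ds$ is smooth and positive. The derivative $c_V$ solves $\nabla^2c_V=F'(c)c_V$ with negative boundary values, so $c_V<0$. Also $G(v,1)=v(1+O(v^{2/3}))$. These facts give every assertion except $\kappa>0$.

Let $\bar c(s)=c(sR)$. The maximum principle gives $\partial_R\bar c<0$ for $s<1$. Therefore

$$G(V,V)/V=3\int_0^1K_D(\bar c)s^2ds$$

has a positive derivative, while $B(V)/V=\mathrm{const}/\bar c'(1)$ is nonincreasing. The two functions agree at $V=1$, and $\frac d{dV}G(V,V)=G_V(V,V)$ because $K_D(1)=0$. Hence $\kappa>0$. $\square$

### Operators with fading memory

A *signal* is a finite collection of bounded Borel functions of $t\in\mathbb R$, some of which may also depend on $a$. We use the supremum norm $\|h\|$ and the seminorms

$$|h|_{t,\nu}=\sup_{s\le t}e^{-\nu(t-s)}\sup_a|h(s,a)|.$$

Let $\mathcal N$ map an open, convex, translation invariant set of signals to signals. We call it *$\mu$-regular with bound $C$* if it commutes with time translations, is of class $C^{k+1}$, satisfies $\|\mathcal N(h)\|\le C$, and

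$$|D^j\mathcal N(h)[h_1,\dots,h_j]|_{t,\nu_1+\dots+\nu_j}\le C\prod_{l=1}^j|h_l|_{t,\nu_l}\tag{3.1}$$

for $1\le j\le k+1$, $\nu_l\ge0$ and $\sum\nu_l\le\mu$. Such a map is causal. **For operators, the symbols $O(\cdot)$ and $o(\cdot)$ refer to this bound.** The operators we construct have such bounds of every order, so the extra derivatives needed in Taylor's formula are available.

We use three rules.

**(R1)** Regularity is preserved by sums, products, composition and substitution into smooth functions. This is the chain rule. Convolution in time with a measure $\mathfrak m$ on $[0,\infty)$ is $O(\int e^{\mu s}|\mathfrak m|(ds))$ on bounded sets.

**(R2)** Consider an equation $h=\mathcal N(h,g)$.

* If $\mathcal N=O(\theta)$ for $\|h\|<1$, with $\theta$ small, then the solution $h(g)$ is $O(\theta)$. To see this, differentiate the equation and absorb the term containing $D_h\mathcal N$ by (3.1).
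* Suppose $I-D_h\mathcal N$ has a regular inverse at a time-independent solution. Multiplying by this inverse gives a local contraction. So the local solution is regular, and it changes by $O(\theta)$ when $\mathcal N$ does.

**(R3)** Call a signal a *$\theta$-transient* if it vanishes for $t<0$ and is bounded by $\theta e^{-\mu t/2}$. By (3.1), changing the argument of a regular map by a $\theta$-transient changes its value by a $C\theta$-transient. The same is true when a small transient is added to an equation in (R2).

The next lemma is a version of the Ryabov–Driver reduction.

**Lemma 3.2.** *Let $f$ be a smooth vector field supported in a ball of $\mathbb R^d$. There are $\mu_0,\eta_0,C>0$ with the following property. Let $\mathcal G$ be $\mu_0$-regular on all $\mathbb R^d$-valued signals, with bound $\eta\le\eta_0$. Assume $\mathcal G(Y)(t)=0$ whenever $Y(t)$ is outside the ball.*

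1. *There is a field $\tilde f$ with $\|\tilde f-f\|_{C^k}\le C\eta$ whose orbits solve $\dot Y=f(Y)+\mathcal G(Y)$.*
2. *Suppose $Y$ is an orbit of $\tilde f$ for $t\le0$, and solves this equation up to a $\theta$-transient for $t<T$. Then $|\dot Y-\tilde f(Y)|\le2\theta e^{-\mu_0t/2}$ on $[0,T)$. If $T=\infty$, then for $t\geq0$ the function $Y$ is within $C\theta e^{-\mu_0t/2}$ of an orbit of $\tilde f$.*

*Proof.* Consider the fields $q$ supported in the ball with $\|q\|_{W^{k+1,\infty}}\le1$. They form a complete space in the supremum norm. For some $L_0\ge1$,

$$|D^j\phi_{f+q}^t|\le Ce^{jL_0|t|}\quad(1\le j\le k+1),\qquad|\phi^t_{f+q}-\phi^t_{f+q'}|\le e^{L_0|t|}\|q-q'\|.$$

Take $\mu_0=(k+3)L_0$, and map $q$ to the field $\omega\mapsto\mathcal G(\phi^{\,\cdot}_{f+q}\omega)(0)$. By (3.1) and the chain rule, the image has $W^{k+1,\infty}$ norm at most $C\eta$. (To justify the chain rule, first mollify $q$ and freeze the orbit outside a bounded time interval, and then pass to the limit.) The map has Lipschitz constant at most $\eta$ in the supremum norm. Its fixed point gives $\tilde f=f+q$.

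For (2), put $e=\dot Y-\tilde f(Y)$. For $s\le t$,

$$|Y(s)-\phi_{\tilde f}^{s-t}Y(t)|\le\int_s^te^{L_0(s'-s)}|e(s')|\,ds'.$$

Comparing the values of $\mathcal G$ on these two histories gives

$$|e(t)|\le\eta\int_0^te^{-\mu_0(t-s)}|e(s)|\,ds+\theta e^{-\mu_0t/2}.$$

This yields the bound on $e$. Since $\mu_0/2>L_0$, the points $\phi_{\tilde f}^{-t}Y(t)$ converge as $t\to\infty$. The orbit of the limit is within $\int_t^\infty e^{L_0(s-t)}|e(s)|ds$ of $Y(t)$. $\square$

## 4. Choice of the rates

Fix the data of Theorem 2.1. Let $\chi_0:\mathbb R^d\to[0,1]$ be smooth, equal to $1$ for $|X|\le\varrho+1$ and to $0$ for $|X|\ge\varrho+2$. Let $\mu_0$ be given by Lemma 3.2 for $\chi_0f$.

We choose first a small $\delta$, then a much smaller $\varepsilon$, and finally a small perturbation of the rates. "Regular" will mean $\mu$-regular with $\mu=\mu_0\delta$. In Sections 4 and 5, constants may depend on $\delta$.

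### The shells

Choose ages $a_j$ with

$$\sigma(a_j)=\kappa\alpha_j\delta^j,\qquad1\le j\le d.\tag{4.1}$$

Then $e^{-a_j}\asymp\delta^{3j}$. For small $\delta$ we have $a_1>2$, $a_{j+1}>a_j+2$, $e^{\mu a_d}\le2$ and $\mu<\min(\kappa/2,1/12)$.

The unknown will be a signal $h=(\xi(t,a),x(t))$, $a\ge0$, where

$$c=c_*+\varepsilon\xi,\qquad V=1+\varepsilon x.\tag{4.2}$$

Let $\varphi$ be a smooth probability density that is positive exactly on $(-\delta^2,0)$. The scaled nutrient perturbation in the $j$-th shell is

$$\Theta_jh(t)=\delta^{1-j}\int\frac{\varphi(a-a_j)}{\Gamma_v(a)}\,\xi(t-a_j+a,a)\,da.$$

Given signals $J=(J_1(t),\dots,J_d(t))$, let $\mathcal KJ=(\xi,x)$ be the bounded solution of

$$\begin{aligned}&\dot x=-\kappa x+\sum_lJ_l,\qquad\xi=\Gamma_v\,(y-\sigma x),\\&\mathcal Dy=-K_D(c_*)y-G_Vx+\sum_{l:\,a_l>a}J_l(t),\qquad y(t,0)=x(t).\end{aligned}\tag{4.3}$$

This will be the linear response of the tumor to volume sources $J_l$ at the ages $a_l$.

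We assign a shell $l(i)$ to every type $i\ge1$. For $i\in I_j$ put $l(i)=j$. For $1\le i\le d$ put

$$l(i)=i,\qquad\gamma_{ii}=2\delta\beta_{i2},\qquad\gamma_{ij}=0\ \ (j<i),\qquad b_i=\frac{1+\delta\beta_{i1}}{\delta\gamma_{ii}}.$$

For an $\mathbb R^d$-valued signal $X$, write $X^{[l]}(t)=(X_j(t-a_l+a_j))_{j\le l}$ and

$$N_l(X)=\delta\sum_{l(i)=l}b_i\,e^{\gamma_i\cdot X^{[l]}}-\delta(b_l-\beta_{l0}).$$

Expanding the term $i=l$ gives, on bounded sets and uniformly in $\delta$,

$$N_l(X)=X_l+\delta g_l(X^{[l]})+O(\delta^2).\tag{4.4}$$

Let $\bar J_l=\delta^l(b_l-\beta_{l0})$, and let $\bar h=(\bar\xi,\bar x)=\mathcal K\bar J$, which does not depend on time. With $l=l(i)$, define

$$\hat b_i=\delta^lb_i\exp\Big(-\sum_{j\le l}\gamma_{ij}\Theta_j\bar h\Big),\qquad s_i(a)=\sum_{j\le l}\gamma_{ij}\delta^{1-j}\frac{\varphi(a-a_j)}{\Gamma_v(a)}+\varphi(a-a_l-\delta^2).$$

These definitions give the identity

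$$\begin{aligned}J_l(h)(t)&:=\sum_{l(i)=l}\hat b_i\exp\int_0^{a_l}s_i(a)\xi(t-a_l+a,a)\,da\\&=\bar J_l+\delta^{l-1}N_l\big(\Theta(h-\bar h)\big)(t).\end{aligned}\tag{4.5}$$

Let $S_i$ be the smooth nondecreasing function with $S_i'(c_*(a))=s_i(a)$, $S_i(c_*(a_l))=0$, and $S_i'=0$ outside $(c_\infty,1)$. Then

$$\Sigma_i(a)=\int_0^aS_i(c_*(a'))\,da'$$

has a strict positive global maximum at $a_l$, and decreases linearly for large $a$. Define $\pi_i>0$ by

$$\frac{S_i(1)}\varepsilon\,\pi_i\int_0^\infty e^{\Sigma_i/\varepsilon}da=\varepsilon\hat b_i\frac{w(0)}{w(a_l)}.\tag{4.6}$$

It is exponentially small in $1/\varepsilon$.

### The model rates

Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,1]$, $0<\chi<1$ on $(1,2)$ and $\chi=0$ on $[2,\infty)$. Let $(\bar P,\bar Q,\bar z)(s)$ solve

$$\bar P'=(2\chi(\bar z)-1)\bar P,\qquad\bar Q'=2(1-\chi(\bar z))\bar P,\qquad\bar z'=\bar P+\bar Q,$$

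with $\bar P=\bar z=e^{s+2}$ and $\bar Q=0$ for $s\le-2$. Since $\bar P+\bar Q$ increases, $\bar z(0)\ge3$. The quantity $\bar Q+2\bar P$ is constant where $\bar z\ge2$. Put

$$\vartheta=\frac{w(0)}{(\bar Q+2\bar P)(0)},\qquad\vartheta_1=\vartheta\int_{\mathbb R}\chi(\bar z)\bar Q\,ds>0,\qquad\Lambda=\varepsilon^{-3},\qquad z=\frac{\Lambda(1-c)}{\vartheta\,\Gamma_v(1,1)}.$$

The *model rates* are given by $K_B^i=K_M^i-K_D$ and

$$\begin{aligned}K_M^0&=\Lambda,&K_Q^0&=2\Lambda(1-\chi(z)),&K_P^0&=0,\\K_M^i&=\frac{S_i(1)}\varepsilon,&K_Q^i&=\frac{S_i(1)-S_i(c)}\varepsilon,&K_P^i&=\frac{\pi_i\Lambda}{\vartheta_1}\chi(z)\qquad(i\ge1).\end{aligned}\tag{4.7}$$

Our solutions never visit $c\in[0,c_\infty/2]$. There we modify each $K_M^i$ to a smooth nondecreasing function with $K_M^i(0)=K_D(0)$.

The model rates are smooth and satisfy (1.6) with weak inequalities. They are therefore $C^\infty$ limits of admissible rates: add small multiples of $c$ or $1-c$, and approximate the derivatives by polynomials.

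### The surface layer

Let $\mathbf e$ be the unit vector of the $P_0$ component. Then $A(1)\mathbf e=\lambda\mathbf e$, where $\lambda=K_B^0(1)=\Lambda$. For a given signal $V$, consider on $a\le0$ the problem

$$\mathcal D\rho=A(\Gamma(V-m,V))\rho,\qquad m=\int_{-\infty}^aM,\qquad\lim_{a\to-\infty}e^{-\lambda a}\rho=e^2\vartheta\,\mathbf e,\tag{4.8}$$

with the limit uniform in $t$.

**Lemma 4.1.** *Let $V=1+\varepsilon x$, with $x$ in a fixed ball and $\varepsilon$ small. Then (4.8) has a unique solution. It is nonnegative, and $e^{-\lambda a}\rho$ is a regular function of $x$. At $a=0$ we have $z>5/2$ and*

$$M+P_0=w(0)+\varepsilon\,\mathfrak m*x+O(\varepsilon^2),\qquad P_0=O(1),$$

$$P_i/\pi_i=1+O(\varepsilon)\quad(i\ge1),\qquad m=O(\varepsilon^3).$$

*Here $\mathfrak m$ is a signed measure on $[0,\infty)$ of total mass $B'(1)$, with $\int e^{\Lambda s/4}|\mathfrak m|(ds)\le C$.*

*Proof.* Use the variables $\hat t=\Lambda t$, $\hat a=\Lambda a$, $\hat m=\Lambda m$, and replace $P_i$ by $\hat P_i=P_i/\pi_i$ for $i\ge1$. The coefficient matrix becomes a smooth function $\mathsf B(\hat m,V)$, and $\mathsf B_0=\mathsf B(0,V)$ does not depend on $V$. Up to $O(\varepsilon^2)$ in the coefficients and their derivatives, the system is

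$$\hat{\mathcal D}P_0=(2\chi(z)-1)P_0,\quad\hat{\mathcal D}Q=2(1-\chi(z))P_0,\quad\hat{\mathcal D}\hat P_i=\chi(z)Q/\vartheta_1,\tag{4.9}$$

with $\partial_{\hat a}\hat m=P_0+Q$ and $z=\hat m\,w(0)/(\vartheta B(V))$.

The matrix $\mathsf B_0$ has the simple eigenvalue $1$, and its other eigenvalues are $O(\varepsilon^2)$. Let $\hat\rho$ be $e^{-\hat a}$ times the scaled vector of densities. Then (4.8) is equivalent to

$$\hat\rho(\hat t,\hat a)=e^2\vartheta\,\mathbf e+\int_0^\infty e^{s(\mathsf B_0-I)}\big[(\mathsf B(\hat m,V)-\mathsf B_0)\hat\rho\big](\hat t-s,\hat a-s)\,ds.\tag{4.10}$$

Since $\hat m=O(e^{\hat a})$, the bracket and its derivatives are $O(e^{\hat a-s})$. So the right-hand side is $\frac14$-regular in the time $\hat t$, uniformly in $\varepsilon$.

Its derivative in $\hat\rho$ is a Volterra operator in $\hat a$, with kernel bounded by $Ce^{\hat a/2}$. The $j$-th power of this operator has bound $C^j/j!$. Thus (R2) applies at the stationary solution of (4.9) with $V=1$. It shows that the solution operators of (4.8) and (4.9) are regular and differ by $O(\varepsilon^2)$. Uniqueness follows from Gronwall's inequality in $\hat a$, and nonnegativity from the signs of the off-diagonal entries.

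The Neumann series also shows that the linearization of $V\mapsto(Q+2P_0)|_{\hat a=0}$ for (4.9) is convolution with a measure satisfying the stated bound. For constant $V$ near $1$, the solution of (4.9) is a translate of $\vartheta B(V)w(0)^{-1}(\bar P,\bar Q)$. Hence $Q+2P_0=B(V)$ at $\hat a=0$, and the measure has mass $B'(1)$. Finally, for $V=1$ we have $\hat P_i=1$ and $z\ge3$ at $\hat a=0$. $\square$

## 5. The limit equation

Fix $L>0$, to be specified in terms of $\delta$. For $\|h\|<L$ we define a signal $\mathcal Th$ as follows.

Take $c,V$ from (4.2) and solve (4.8). Continue $\rho$ to $a\ge0$ by $\mathcal D\rho=A^\circ(c)\rho$, where $A^\circ$ is $A$ with $\chi$ replaced by $0$. Put $v=\int_a^\infty M$ and

$$\mathcal Th=\varepsilon^{-1}\big(\Gamma(v,V)-c_*,\ \ m(t,0)+v(t,0)-1\big).$$

Here the rates and $\Gamma$ are extended smoothly a little beyond $c=1$ and $v=V$.

At a fixed point, $v(t,a)\le V-m(t,0)$ for $a\ge0$. Hence $z>2$ and $A^\circ=A$ there. So **every fixed point of $\mathcal T$ gives a solution of (2.2) for all $t\in\mathbb R$**.

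Define linear operators $\mathcal L,\mathcal I$ by

$$\mathcal Lh+\mathcal IJ=\big(\Gamma_vy+\Gamma_Vx,\ y(\cdot,0)\big),\qquad y=\int_a^\infty q,$$

where

$$\frac{q(t,a)}{w(a)}=\frac{B'(1)}{w(0)}x(t-a)-\int_0^aK_D'(c_*(a'))\,\xi(t-a+a',a')\,da'+\sum_{l:\,a_l<a}\frac{J_l(t-a+a_l)}{w(a_l)}.\tag{5.1}$$

**Lemma 5.1.** *As $\varepsilon\to0$, we have $\mathcal Th=\mathcal Lh+\mathcal IJ(h)+o(1)$ on $\|h\|<L$.*

*Proof.* For $a\ge0$ the equations are

$$\mathcal DP_0=-(\Lambda+K_D)P_0,\qquad\mathcal DP_i=(S_i/\varepsilon-K_D)P_i,\qquad\mathcal DM=-K_DM+\sum_iK_M^iP_i.$$

Integrate along the characteristic through $(t,a)$ and use (4.6). This gives

$$\begin{aligned}M(t,a)={}&\frac{w(a)}{w(0)}\,e^{-\int_0^a[K_D(c)-K_D(c_*)]}\Big[(M+P_0-e^{-\Lambda a}P_0)(t-a,0)\\&+\varepsilon\sum_{i\ge1}\frac{\hat b_iw(0)}{w(a_{l(i)})}\frac{P_i(t-a,0)}{\pi_i}\int_0^a\nu_i(a')\,e^{\Xi_i(a')}da'\Big],\end{aligned}\tag{5.2}$$

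where

$$\nu_i=\frac{e^{\Sigma_i/\varepsilon}}{\int_0^\infty e^{\Sigma_i/\varepsilon}},\qquad\Xi_i(a')=\frac1\varepsilon\int_0^{a'}[S_i(c)-S_i(c_*)].$$

We expand (5.2) term by term. The integrals have length at most $a$ and involve delays of at most $a$. So each operator bound at age $a$ carries a factor

$$(1+a)^Ce^{(\mu+C\varepsilon)a}=O(e^{a/6}),$$

which we leave implicit in (i)–(iii).

(i) The first exponential in (5.2) is $1-\varepsilon\int_0^aK_D'(c_*)\xi+O(\varepsilon^2)$.

(ii) The integrand of $\Xi_i$ vanishes at ages beyond $a_d+1$. Hence

$$e^{\Xi_i(a')}=\exp\Big(\int_0^{a'}s_i\xi\Big)+O(\varepsilon).$$

The main term and its derivatives in $\xi$ are bounded and Lipschitz in $a'$. The probability density $\nu_i$ concentrates at $a_l$, where $l=l(i)$. Therefore

$$\int_0^a\nu_ie^{\Xi_i}-\mathbf 1_{a>a_l}\exp\int_0^{a_l}s_i\xi$$

is $O(1)$, and it is $o(1)$ uniformly for $a$ outside any neighborhood of $a_l$. After integration in $a$, this error contributes $o(\varepsilon)w(a)$ to $v$.

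(iii) Insert Lemma 4.1. The term with $e^{-\Lambda a}$ contributes $O(\Lambda^{-1})w(a)$ to $v$. In $v(t,a)$, the signal $\mathfrak m*x$ is convolved with $w\mathbf 1_{(a,\infty)}$, a kernel of total variation $2w(a)$. So replacing $\mathfrak m*x$ by $B'(1)x$ changes $v$ by $O(\varepsilon/\Lambda)w(a)$.

Comparing with (4.5) and (5.1), we obtain

$$v=v_*+\varepsilon y+o(\varepsilon)e^{a/6}v_*.$$

Formula (5.2) also gives $v/v_*\ge C^{-1}e^{-C\varepsilon a}$. We may therefore expand $r=r_*(v/v_*)^{1/3}$, where $r_*=(3v_*)^{1/3}=O(e^{-a/3})$. The factor $r_*$ absorbs $e^{a/6}$, and so

$$r=r_*+\varepsilon y/r_*^2+o(\varepsilon)\quad\text{uniformly in }a.$$

The nutrient is a smooth function of $(r,V)$, and $m(t,0)=O(\varepsilon^3)$. The lemma follows. $\square$

**Lemma 5.2.** *The operator $I-\mathcal L$ has a regular inverse, and $(I-\mathcal L)^{-1}\mathcal I=\mathcal K$.*

*Proof.* Consider the equation $h=\mathcal Lh+\mathcal IJ+(\xi^0,x^0)$. Formula (5.1) says that

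$$\mathcal Dq=-K_D(c_*)q-wK_D'(c_*)\xi,\qquad q(t,0)=B'(1)x,\tag{5.3}$$

with a jump $J_l(t)$ at $a=a_l$. Integrate over $(a,\infty)$, and integrate the term $K_Dq$ by parts. Since $c_*'=-\Gamma_vw$ and $G_V=\int_a^\infty wK_D'(c_*)\Gamma_V$, we get

$$\mathcal Dy=-K_D(c_*)y-G_Vx+\sum_{a_l>a}J_l-\int_a^\infty wK_D'(c_*)\xi^0.\tag{5.4}$$

Let $y_0=y(\cdot,0)=x-x^0$. At $a=0$, (5.4) gives

$$\dot y_0=-\kappa(y_0+x^0)+\sum_lJ_l-\int_0^\infty wK_D'(c_*)\xi^0.\tag{5.5}$$

Conversely, if $y$ solves (5.4)–(5.5), then $-\partial_ay$ solves (5.3) with the same jumps. So the two formulations are equivalent.

Since $\kappa>\mu$, equation (5.5) has a unique bounded solution, and it depends regularly on the data. Integrating (5.4) along characteristics gives, for $0\le\nu\le\mu$,

$$|y(t,a)|\le C(1+a)e^{(\nu-1)a}\,|(J,\xi^0,x^0)|_{t,\nu}.$$

As $\Gamma_v=O(e^{a/3})$, the inverse is regular. For $\xi^0=x^0=0$ we recover (4.3). $\square$

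We now pass to admissible rates, with matrix $\tilde A$. Define $\tilde{\mathcal T}$ in the same way as $\mathcal T$. Use $\tilde A$ and $\lambda=\tilde K_B^0(1)$ in (4.8), and use $A^\circ+\tilde A-A$ for $a\ge0$.

**Lemma 5.3.** *Fix $\delta$, $L$ and a small $\varepsilon$. Then $\tilde{\mathcal T}-\mathcal T=o(1)$ as the admissible rates tend to the model rates.*

*Proof.* The vector $\mathbf e$ is still an eigenvector of $\tilde A(1)$ for the simple dominant eigenvalue $\lambda$, because $\tilde K_Q^0(1)=0$. Write (4.10) with the exponent $\lambda/\Lambda$ in place of $1$. Its right-hand side changes by $o(1)$, so (R2) handles the surface layer. Bounded intervals of positive ages are handled by continuous dependence for linear differential equations.

For $a\ge a_d+1$, the matrix $A^\circ(c)+K_D(c)I$ is constant. It has a simple eigenvalue $0$, and its other eigenvalues are negative. Hence the perturbed propagator from age $a'$ to age $a$ is bounded by $Ce^{-(1-\theta_1)(a-a')}$, where $\theta_1=O(\varepsilon)+o(1)$. Here $C$ may depend on $\varepsilon$.

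At $a=1$, all components of the unperturbed $\rho$ have positive lower bounds, and this survives the perturbation. For $a\ge1$ the coefficient matrix is $\tilde A(c)$. So $\rho\ge0$ and $\mathcal DM\ge-K_DM$ there. Thus

$$C^{-1}e^{-(1+\theta_1)a}\le M\le Ce^{-(1-\theta_1)a}.\tag{5.6}$$

By Duhamel's formula and (5.6), the change in $(v/v_*)^{1/3}$ is $o(1)e^{a/6}$. The factor $r_*$ absorbs $e^{a/6}$ as before. $\square$

From now on the rates are admissible and close to the model rates, and we drop the tildes on $A$ and $\mathcal T$. Fixed points of $\mathcal T$ still give nonnegative solutions of (2.2).

## 6. The slow motion

In this section, constants in $O(\cdot)$ do not depend on $\delta$. Write $E_\nu(s)=e^{-\nu s}\mathbf 1_{s>0}$ and $\mathcal K_\delta N=\mathcal K\big((\delta^{l-1}N_l)_l\big)$.

**Lemma 6.1.** *As linear operators in $N$, with $N_{d+1}=0$,*

$$\Theta_j\mathcal K_\delta N=E_1*(N_j+\delta N_{j+1})-\delta\kappa\alpha_jE_\kappa*N_1+O(\delta^2).$$

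*Proof.* By (4.3), $x=E_\kappa*N_1+O(\delta)$. On the support of $\varphi(\cdot-a_j)$ we have $\sigma=\kappa\alpha_j\delta^j(1+O(\delta^2))$. Shifting $E_\kappa$ by at most $\delta^2$ changes it by $O(\delta^2)$ in $L^1(e^{\mu s}ds)$. So the term $-\sigma x$ contributes $-\delta\kappa\alpha_jE_\kappa*N_1+O(\delta^2)$.

For $a$ in the same support,

$$\begin{aligned}y(t-a_j+a,a)={}&\frac{w(a)}{w(0)}x(t-a_j)-\int_0^a\frac{w(a)}{w(a')}G_V(a')\,x(t-a_j+a')\,da'\\&+\sum_l\delta^{l-1}\int_0^{\min(a,a_l)}\frac{w(a)}{w(a')}N_l(t-a_j+a')\,da'.\end{aligned}$$

Multiply by $\delta^{1-j}$ and apply Lemma 3.1.

* The first two terms are $O(\delta^{1-j}\delta^{3j}a_j)=O(\delta^2)$.
* A term with $l<j$ is $O(\delta^{l-j}\delta^{3(j-l)})=O(\delta^2)$.
* For $l\ge j$, put $s=a_j-a'$. On $a_j-a<s<a_j$ the kernel is $e^{-s}+O(\delta^2e^{-s/3})$. The omitted part of $E_1$ has weighted mass $O(\delta^2)$. So this term equals $\delta^{l-j}(E_1*N_l+O(\delta^2))$.

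Summing these contributions proves the lemma. $\square$

The next lemma converts convergence of signals into convergence of states.

**Lemma 6.2.** *A fixed point of $\mathcal T$ that is continuous in $t$ determines an orbit of $\mathbb S$ in $\mathcal X$.*

*Moreover, let $\rho^j$ be nonnegative solutions of (2.2) on $[-t_j,0]$, with $t_j\to\infty$. Suppose that their signals $h^j$ and $e^{-\lambda a}\rho^j|_{a\le0}$ converge to those of this fixed point, uniformly in $a$ and locally uniformly in $t$. Then their states at $t=0$ converge to its state.*

*Proof.* For $a\ge1$, the nutrient stays in a compact subset of $(0,1)$, on which all $K_P^i$ and $K_Q^i$ are positive. So the entries of the time-one propagators of $A(c)$ lie between two positive constants. By Birkhoff's theorem [Bi], such matrices contract Hilbert's projective metric uniformly.

Consequently, for $a\ge T+1$, the composition $\rho/M$ is determined up to $Ce^{-T/C}$ by the values of $c$ on the last $T$ time units of the characteristic. It depends continuously on these values.

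For the fixed point, $c(t,a)-\Gamma(0,V(t))\to0$ uniformly as $a\to\infty$. Hence $\rho/M$ has a limit at the center. It tends to $\mathbf e$ at the surface. So the states lie in $\mathcal X$, and relabeling gives a solution of (2.1).

For the sequence, $\rho^j/M^j$ converges uniformly on $a\le T+1$ by continuous dependence. The contraction property gives uniform convergence for all $a$. The radii $r^j(0,a)$ also converge uniformly, since $r$ is a continuous function of $(c,V)$. The limiting composition is uniformly continuous in $r$, so the states converge. $\square$

*Proof of Theorem 2.1(1).* By (4.5) and Lemma 5.2, the equation $h=\mathcal Th$ is equivalent to

$$h=\bar h+\mathcal K_\delta N(X)+\delta^{d+1}\mathcal E(h),\qquad X=\Theta(h-\bar h),\tag{6.1}$$

where

$$\mathcal E=\delta^{-d-1}(I-\mathcal L)^{-1}(\mathcal T-\mathcal L-\mathcal IJ).$$

For fixed $\delta$ and $L$, Lemmas 5.1 and 5.3 make the bound of $\mathcal E$ as small as we wish.

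Introduce new unknowns $Y,Z,U$ by

$$Y=E_1*X,\qquad X=Y+\delta(f(Y)+Z),\qquad h=\bar h+\mathcal K_\delta N(X)+\delta^{d+1}U.\tag{6.2}$$

We work on the set $\|Y\|<\varrho+3$, $\|(Z,U)\|<1$, and choose $L$ so that $\|h\|<L$ there. For bounded signals, the first two relations in (6.2) amount to the formula for $X$ together with

$$\dot Y=\delta(f(Y)+Z).\tag{6.3}$$

Apply $\Theta$ to the third relation. Since $\Theta=O(\delta^{1-d})$, Lemma 6.1 and (4.4) turn the identity $X=\Theta(h-\bar h)$ into

$$f_j(Y)+Z_j=E_1*\big(Y_{j+1}+g_j(Y^{[j]})\big)-\alpha_j\kappa E_\kappa*Y_1+O(\delta).\tag{6.4}$$

Both $E_1$ and $\kappa E_\kappa$ are probability densities. If every delayed value of $Y$ in the main terms on the right is replaced by $Y(t)$, they become $f_j(Y(t))$. Express the error of this replacement by the fundamental theorem of calculus, and substitute (6.3) for $\dot Y$. The result is a regular operator of $(Y,Z)$ of size $O(\delta a_d)=O(\delta\log(1/\delta))$.

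Equation (6.1) itself says $U=\mathcal E(h)$. All these steps are reversible. So $h=\mathcal Th$ is equivalent to (6.3) together with

$$(Z,U)=\mathcal R(Y,Z,U),\qquad\mathcal R=O(\delta\log(1/\delta)).\tag{6.5}$$

By (R2), the solution of (6.5) is $(Z,U)=(\mathcal Z(Y),\mathcal U(Y))=O(\delta\log(1/\delta))$.

In the time $\delta t$, our operators are $\mu_0$-regular. Apply Lemma 3.2 to $\chi_0f$ and

$$\mathcal G(Y)=\chi_0(Y)\,\mathcal Z(\chi_0(Y)Y).$$

We obtain $\tilde f$ with $\|\tilde f-f\|_{C^k(\mathbb B)}=O(\delta\log(1/\delta))$. For $\omega\in\mathbb K$, the orbit $Y(t)=\phi_{\tilde f}^{\delta t}\omega$ gives a fixed point of $\mathcal T$. By (3.1), its signals are continuous in $(t,\omega)$. Let $\Phi(\omega)$ be its state at time $0$. By Lemma 6.2, $\Phi$ is continuous and intertwines the flows.

By (6.2) and (6.3), $x=\bar x+\kappa^{-1}Y_1+O(\delta)$. The chain rule argument of Lemma 3.2 then gives

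$$x=\bar x+\kappa^{-1}\tilde\psi(Y),\qquad\|\tilde\psi-X_1\|_{C^k(\mathbb B)}=O(\delta).$$

We take $V_0=1+\varepsilon\bar x$ and $V_1=\varepsilon/\kappa$.

It remains to prove injectivity. By the form of (2.3), the function $X_1$ and its first $d-1$ Lie derivatives along $f$ define a triangular diffeomorphism of $\mathbb R^d$. Since $k\ge d$, the corresponding map for $(\tilde\psi,\tilde f)$ is $C^1$-close to it on $\mathbb B$, and hence injective there for small $\delta$. Two points with the same state produce the same $V(t)$ for $t\ge0$. They therefore have the same Lie derivatives, and so they coincide. $\square$

## 7. Asymptotic stability

We now prove Theorem 2.1(2). All parameters are fixed, and constants may depend on them.

*Step 1: assigning ages.* Let $(p,R)$ be close to $\Phi(\omega)$, where $\omega\in K$. Let $\rho^0$ be the solution constructed from $\omega$. Let $\mathbf e^*\ge0$ be the left eigenvector of $A(1)$ for $\lambda$, normalized by $\mathbf e^*\cdot\mathbf e=1$.

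Regard $p$ as a function of the outer volume $m=V-v$. For $a\le0$, define $m(a)$ by

$$\int_0^{m(a)}\mathbf e^*\cdot p\,dm=\int_{-\infty}^a\mathbf e^*\cdot\rho^0(0,a')\,da'.$$

This is possible because the fraction of type $0$ is bounded below in the surface layer. For $a\ge0$, let $V-m(a)$ be the constant multiple of $v^0(0,a)$ that makes $m$ continuous. Put $\rho(0,a)=m'(a)\,p(m(a))$. Then

$$|\rho-\rho^0|(0,a)\le\theta M^0(0,a)\ \text{ for all }a,\qquad\mathbf e^*\cdot(\rho-\rho^0)(0,a)=0\ \text{ for }a<0.\tag{7.1}$$

Here $\theta\to0$ as $(p,R)\to\Phi(\omega)$. This is uniform in $\omega$, because the compositions in the compact set $\Phi(K)$ are equicontinuous.

*Step 2: the residual is a transient.* Let $\rho$ be the solution of (2.2) with these data for $t\ge0$, and set $\rho=\rho^0$ for $t<0$. Define $h$ by (4.2), then $X=\Theta(h-\bar h)$, and $Y,Z,U$ by (6.2). Let $[0,T)$ be the maximal interval on which $|Y|<\varrho+1$ and $|(Z,U)|<1$. For small $\theta$ we have $T>0$. By causality we may apply our operators for $t<T$.

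For $a\le0$, the density solves the integral equation (4.10) with one additional term, which comes from the jump at $t=0$. In the original variables this term is

$$\mathbf 1_{t\ge0}\;e^{t(A(1)-\lambda)}\,e^{-\lambda(a-t)}(\rho-\rho^0)(0,a-t).$$

By (7.1), the jump has no component along the dominant eigenvector. So this term is a $C\theta$-transient.

Let $\rho^h$ be the density used in the definition of $\mathcal Th$. By (R3) and uniqueness for the Volterra equation, $e^{-\lambda a}(\rho-\rho^h)|_{a\le0}$ is a $C\theta$-transient. In particular, $z>2$ at $a=0$.

For $a>0$ and $t\ge0$, the densities $\rho$ and $\rho^h$ therefore solve the same linear equation along characteristics. Their initial values differ as in (7.1), and their values at $a=0$ differ by a transient. The propagator bound from the proof of Lemma 5.3 gives

$$|\rho-\rho^h|(t,a)\le C\theta\,e^{-(1-\theta_1)a}e^{-\mu(t-a)_+/2}.$$

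Both densities obey the lower bound in (5.6). Hence the corresponding radii differ by at most $C\theta e^{-\mu t/2}$, uniformly in $a$. It follows that $h-\mathcal Th$ is a $C\theta$-transient for $t<T$.

*Step 3: conclusion.* By Lemma 5.2, equation (6.5) holds up to a $C\theta$-transient. Thus $(Z,U)-(\mathcal Z(Y),\mathcal U(Y))$ is a $C\theta$-transient. Lemma 3.2(2) gives

$$|\dot Y-\delta\tilde f(Y)|\le C\theta e^{-\mu t/2},\qquad Y(0)=\omega\in K.$$

A compact asymptotically stable set is stable under small persistent forcing. So, as $\theta\to0$, $Y$ stays in an arbitrarily small neighborhood of $K$. Also $|(Z,U)|\le1/2$. Therefore $T=\infty$. By Lemma 3.2(2), $Y$ is asymptotic to an orbit of $\delta\tilde f$ starting near $K$, and this orbit tends to $K$.

Take any sequence $t_j\to\infty$. Along a subsequence, $Y(t_j+\cdot)$ converges locally uniformly to the orbit of some $\omega'\in K$. By (3.1) and the transient estimates, the shifted signals satisfy the hypotheses of Lemma 6.2. Hence $\mathbb S(t_j)(p,R)\to\Phi(\omega')$. This proves that $\Phi(K)$ attracts a neighborhood. If $Y$ is asymptotic to an orbit in $K$, the same argument shows that the solution is asymptotic to the image of that orbit.

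For Lyapunov stability, take initial data with $\theta_j\to0$ and arbitrary times $t_j$. If $t_j\to\infty$, the preceding argument shows that the distance to $\Phi(K)$ at time $t_j$ tends to zero. If $t_j$ is bounded, this follows from continuity of $\mathbb S$. This completes the proof of Theorem 2.1. $\square$

## 8. The proofs of Theorems 1.1 and 1.2

We use the persistence theorem for invariant manifolds [F1, HPS] in the following form.

**(P)** *Let a vector field have a closed, attracting, $(k+1)$-normally hyperbolic invariant manifold. Then every $C^{k+1}$-close field has a manifold with the same properties, given by a $C^{k+1}$-close embedding. This manifold is asymptotically stable, and every nearby orbit is asymptotic to an orbit on it.*

In this situation the induced vector fields are $C^k$-close.

Let $\overline{\mathfrak F}$ be the closure of $\mathfrak F$ in $C^\infty_{\rm loc}$. It contains all fields (2.3) with $\beta_{j2}\ge0$, $\gamma_{il}\ge0$ and **arbitrary real** $\alpha_j$, because $X_1=\lim_{s\to0^+}(e^{sX_1}-1)/s$.

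*Proof of Theorem 1.1.* By (P) and Theorem 2.1, it suffices to find a field in $\overline{\mathfrak F}$ with an attracting, $(k+1)$-normally hyperbolic copy of $\mathcal M$ that has two properties. The induced field should be a positive constant multiple of a field close to $W$, and $X_1$ should be close to $\psi$.

*Step 1: a scalar equation.* Let $m=\max(2,\,2\dim\mathcal M+1)$. Takens' theorem [T, Theorem 3] states that, for a generic pair $(W,\psi)$,

$$\iota=(\psi,W\psi,\dots,W^{m-1}\psi):\mathcal M\to\mathbb R^m$$

is an embedding. After a small perturbation we may assume this. Extend $(W^m\psi)\circ\iota^{-1}$ to a smooth function $q_0$ on $\mathbb R^m$. Then $\iota(\mathcal M)$ is invariant for

$$x^{(m)}=q(x,\dot x,\dots,x^{(m-1)})\tag{8.1}$$

when $q=q_0$, and the induced field is $W$.

We make this manifold attracting by the weighted Gramian feedback of control theory [Che]. Let $\Psi_\omega^s$ be the linearized flow on the normal bundle $\mathbb R^m/T\iota(\mathcal M)$, and let $\mathsf b(\omega)$ be the class of the last basis vector. For $\lambda>0$ put

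$$\mathsf G(\omega)=\int_0^1e^{-2\lambda s}\,\mathsf b_s\mathsf b_s^T\,ds,\qquad\mathsf b_s=(\Psi_\omega^s)^{-1}\mathsf b(\phi_W^s\omega).$$

A scalar linear equation of order $m$ with a free right-hand side can be steered between any two jets. Hence $\mathsf G$ is positive definite. Write the normal linearization locally as $\dot\nu=\mathsf A\nu$. Differentiating along orbits gives

$$\dot{\mathsf G}\ge\mathsf{AG}+\mathsf{GA}^T+2\lambda\mathsf G-\mathsf{bb}^T.$$

Choose a smooth $q_1$ that vanishes on $\iota(\mathcal M)$ and has normal differential $-\mathsf b^T\mathsf G^{-1}$. For $q=q_0+q_1$ the normal linearization is $\dot\nu=(\mathsf A-\mathsf{bb}^T\mathsf G^{-1})\nu$. Therefore

$$\frac d{dt}\,\nu^T\mathsf G^{-1}\nu\le-2\lambda\,\nu^T\mathsf G^{-1}\nu.$$

The tangential flow does not depend on $\lambda$. So for large $\lambda$ the manifold is attracting and $(k+1)$-normally hyperbolic.

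By the Weierstrass theorem and (P), we may now replace $q$ by $q_+-q_-$, where $q_\pm$ are polynomials in $e^{X_1},\dots,e^{X_m}$ with nonnegative coefficients.

*Step 2: producing the minus sign.* Let $d=2m$ and $H(z)=(z+1)\cdots(z+m)$. For small $\theta>0$,

$$zH(z)-\theta=\prod_{j=m}^d(z-\lambda_j)$$

has real roots, one of which is positive. Call this one $\lambda_d$. Choose real numbers $\alpha_m,\dots,\alpha_d$ with

$$\sum_{j=m}^d\alpha_j\prod_{i>j}(z-\lambda_i)=\theta z^{m-1}.$$

This is possible because the products have degrees $m,\dots,0$. Put $\lambda_j=\alpha_j=0$ for $j<m$.

For $s>0$, let $\hat X=(X_1,X_2/s,\dots,X_m/s^{m-1})$, and consider

$$\dot X_j=X_{j+1}-\alpha_jX_1+\lambda_jX_j+u_j,\qquad1\le j\le d,\tag{8.2}$$

where

$$u_{d-1}=s^m\frac{H(0)}{\lambda_d}q_-(\hat X),\qquad u_d=s^mH(0)q_+(\hat X),$$

and the other $u_j$ vanish. This field belongs to $\overline{\mathfrak F}$. Eliminating $X_2,\dots,X_d$ gives

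$$H(\partial_t)\,\partial_t^mX_1=(\partial_t-\lambda_d)u_{d-1}+u_d.\tag{8.3}$$

A lower triangular linear change of variables brings the linear part of (8.2) to companion form. It is independent of $s$, fixes $X_1,\dots,X_m$, and keeps the forcing in the last two equations. Let $s^m\hat U$ be the last $m$ new coordinates. Then

$$\dot{\hat X}=s(\hat X_2,\dots,\hat X_m,\hat U_1),\qquad\dot{\hat U}=\mathsf H\hat U+\mathsf b_+q_+(\hat X)+\mathsf b_-q_-(\hat X).$$

Here $\mathsf b_\pm$ are constant vectors, and $\mathsf H$ has eigenvalues $-1,\dots,-m$. Applying (8.3) with constant forcing shows that the equilibrium of the second equation has $\hat U_1=q_+-q_-$.

By Fenichel's slow manifold theorem [F2], for small $s$ there is an attracting slow manifold over any given ball of values of $\hat X$. In the time $st$, the field on it converges in $C^{k+1}$ to that of (8.1). By (P), it contains the required copy of $\mathcal M$. The contraction transverse to the slow manifold is of order $1$, while the rates inside it are $O(s)$. So this copy is attracting and $(k+1)$-normally hyperbolic in $\mathbb R^d$.

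Finally, fix $s$, approximate (8.2) by a field in $\mathfrak F$, and apply Theorem 2.1 with regularity $\max(k+1,d)$. Together with (P), this gives the theorem with $\tau=1/(s\delta)$. $\square$

*Proof of Theorem 1.2.* Take all $I_j$ empty, so that $n=d+1$. Choose

$$g_1=X_1+X_1^2,\qquad g_j=X_j\quad(j\ge2),$$

and add a constant $\beta$ to $g_d$. This field is a limit of fields in $\mathfrak F$ with the same $n$. For $x=X_1$ it is equivalent to

$$\Delta(\partial_t)x=\beta+(\partial_t-1)^{d-1}x^2,\qquad\Delta(z)=(z-1)^d+\sum_{j=1}^d\alpha_j(z-1)^{d-j}.\tag{8.4}$$

Hyperbolic equilibria, cycles and horseshoes persist under small $C^1$ perturbations. By Theorem 2.1, it suffices to find them in (8.4) with all $\alpha_j>0$.

*The case $d=1$.* Taking $\alpha_1=1$ and $\beta=-1$ gives $\dot x=x^2-1$. This equation has a sink, a source and a connecting orbit, and all three persist. The image of the connecting orbit shows that the stationary solution corresponding to the source is unstable.

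*The case $d=2$.* Taking $\alpha_1=\alpha_2=2-\theta$ and $\beta=0$ gives

$$\ddot x-\theta\dot x+x=2x\dot x-x^2.$$

At $\theta=0$ there is a Hopf bifurcation. With $y=-\dot x$, the system at $\theta=0$ is $\dot x=-y$, $\dot y=x+x^2+2xy$. The formula in [GH, §3.4] gives the cubic coefficient $-1/4$. So there is an attracting hyperbolic cycle for small $\theta>0$. The radius is nonconstant along its image, since $V(t)$ determines the orbit by Section 6.

*The case $d=3$.* We have $\Delta=z^3$ for $(\alpha_1,\alpha_2,\alpha_3)=(3,3,1)$. Hence every nearby monic cubic is obtained with positive $\alpha_j$. So (8.4) contains, for all small $(\beta,\beta',\beta'')$, the equation

$$\dddot x=\beta+\beta'\dot x+\beta''\ddot x+x^2-4x\dot x+2x\ddot x+2\dot x^2.$$

This is a generic unfolding, already in normal form, of the nilpotent singularity of codimension three in $\mathbb R^3$. Ibáñez and Rodríguez proved that every such unfolding contains Shil'nikov homoclinic orbits ([IR]; see also [BIR, Theorem A]). By Shil'nikov's theorem [GH, §6.5], the corresponding fields have hyperbolic suspended horseshoes. This completes the proof. $\square$
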